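\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\pmcg}{\operatorname{PMCG}}
\newcommand{\Push}{\operatorname{Push}}

\title[Flats, point-pushing, and thickness]{Flats, Point-Pushing, and Thickness for Graphs of Multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Russell and Vokes showed that the witnesses of a hierarchical graph of multicurves decide whether it is hyperbolic, relatively hyperbolic, or thick. We give a shorter proof, with the same bounds on the order of thickness. Each thick case is reduced to showing that a subgroup of the mapping class group preserves one component of the disjointness graph of witnesses. For thickness of order at most~2, this amounts to moving a single puncture around a loop.
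\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The curve graph, pants graph, separating curve graph and cut system graph of a surface are all built from multicurves. The first is Gromov hyperbolic \cite{MM1}, while the others often contain quasi-flats. Vokes \cite{Vok} singled out a class containing all four, the \emph{hierarchical} graphs of multicurves. She showed that the geometry of such a graph is controlled by its \emph{witnesses}, the subsurfaces that meet every vertex. The purpose of this article is to give a short proof of the following classification, due to Russell and Vokes.

\begin{theorem}[{\cite[Theorem 1.1]{RV}}]\label{thm:intro}
Every hierarchical graph of multicurves has one of the following properties, and its set of witnesses determines which.
\begin{enumerate}
\item It is hyperbolic.
\item It is hyperbolic relative to subsets that are each quasi-isometric to a product of two hierarchical graphs of multicurves of infinite diameter.
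\item It is thick of order $1$.
\item It is thick of order at most $2$.
\end{enumerate}
\end{theorem}

Thickness is an obstruction to relative hyperbolicity found by Behrstock, Dru\c{t}u and Mosher \cite{BDM}. A thick space is assembled from overlapping pieces without asymptotic cut points, and its order counts the rounds of assembly. The conditions on witnesses that separate the four cases are given in Theorem~\ref{thm:main}. Before \cite{RV}, the classification was known for the pants graph \cite{BF,BDM,BM} and the separating curve graph \cite{Vok,Rus,RVsep}. It has since been applied to the $k$-multicurve graphs \cite{KKS}.

Most of the work in \cite{RV} goes into thickness. There the basic pieces are product regions, indexed by an auxiliary graph of multicurves. Order~1 comes from the connectivity of such a graph, which is checked against three explicit generating sets and requires an induction on punctured bigons. For order~2, two further inductions identify the components of the graph with the fibers of a puncture-filling map. A second graph is then shown to be connected, and its edges are lifted with controlled intersection number.

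Our proof does not identify any component. Let $\D$ be the graph whose vertices are the witnesses and whose edges record disjointness. Each edge gives quasi-flats, which are orbits of two commuting partial pseudo-Anosov maps, and these are our only pieces of order~0. Let $L$ be the stabilizer in the mapping class group of a component of $\D$ that has an edge. One formal lemma (Lemma~\ref{lem:chain}) gives both of the following upper bounds.
\begin{itemize}
\item If $L$ contains the pure mapping class group, the order is at most~1.
\item If $L$ contains a point-pushing subgroup, the order is at most~2.
\end{itemize}
The main topological observation is that a puncture traveling around a loop is, at every moment, away from one of any two disjoint witnesses (Lemma~\ref{lem:push}). This settles the order~2 case and, after conjugating by half twists, the case of a punctured disk. The remaining case is a short induction on genus.

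Several ingredients are borrowed. Like \cite{RV}, we quote theorems of Vokes and of Russell for the hyperbolic and relatively hyperbolic cases, and our verification of Russell's criterion follows the one in \cite{RV}. The way a twist is made to fix a witness in Section~\ref{sec:pants} is also from \cite{RV}. Filling a puncture to obtain order~2 goes back to Brock and Masur \cite{BM}, and the use of a normal point-pushing subgroup appears in \cite{RVsep,RV}. The flats are those of Brock and Farb \cite{BF}. Lemma~\ref{lem:chain} is in the spirit of the algebraic networks of \cite{BDM}, the commutativity graphs of \cite{AAS}, and Putman's connectivity trick \cite{Put}; see \cite{ABR} for a related criterion for groups. Lemma~\ref{lem:push} is close to the description by Kent, Leininger and Schleimer of the fibers of the forgetful map as trees \cite{KLS}. To exclude order~0 we adapt Behrstock's contraction argument \cite{Beh}.

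\section{Preliminaries}

\subsection{Curves on surfaces}

Let $S$ be a connected, oriented surface of genus $g$ with $p$ punctures. Homeomorphisms preserve orientation. Multicurves and subsurfaces are essential, and are taken up to isotopy except when we choose representatives. We write $Z^c$ for the closure of the complement of a subsurface $Z$, and call $Z$ \emph{co-connected} if $Z^c$ is connected. For disjoint $Z$ and $W$, the notation $S\setminus(Z\cup W)$ means the complement with its unpunctured annuli discarded. A \emph{punctured} disk or annulus has at least one puncture.

We write $\C(V)$ for the curve graph of a subsurface $V$, and $\pi_V$ for subsurface projection. If multicurves $y,z$ intersect $V$, then $d_V(y,z)$ is the diameter of $\pi_V(y)\cup\pi_V(z)$. The projection of a single multicurve has diameter at most~3. We use two results of Masur and Minsky, for $V$ connected and of positive complexity.
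\begin{itemize}
\item The graph $\C(V)$ is hyperbolic, and pseudo-Anosov maps of $V$ have quasi-geodesic orbits in it \cite[Theorem 1.1, Proposition 4.6]{MM1}.
\item (Bounded geodesic image.) There is $M=M(S)$ such that, for $V\ne S$, any geodesic of $\C(S)$ whose vertices all intersect $V$ projects to a set of diameter at most $M$ in $\C(V)$ \cite[Theorem 3.1]{MM2}.
\end{itemize}

\subsection{Mapping class groups}

The mapping class group is $\mcg(S)$, and $\pmcg(S)$ is the finitely generated, finite index subgroup fixing every puncture. We write $T_a$ for the Dehn twist about $a$.

Filling in a puncture $\rho$ gives a surjection $\pmcg(S)\to\pmcg(S\cup\{\rho\})$. Its kernel $\Push(\rho)$ is the image of $\pi_1(S\cup\{\rho\},\rho)$ under point-pushing, and so is finitely generated. The push along a simple loop is $T_aT_b^{-1}$, where $a$ and $b$ bound a thin neighborhood of the loop \cite[Section 4.2]{FM}. If $S\cup\{\rho\}$ has positive complexity, then $\Push(\rho)$ contains a pseudo-Anosov map \cite[Theorem $2'$]{Kra}.

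Let $\bar S$ be the closed surface obtained by filling in all the punctures.

\begin{lemma}\label{lem:birman}
If a subgroup $H\le\pmcg(S)$ contains $\Push(\rho)$ for every puncture $\rho$ and surjects onto $\mcg(\bar S)$, then $H=\pmcg(S)$.
\end{lemma}

\begin{proof}
Induct on $p$, the case $p=0$ being trivial. Fill in one puncture $\rho$. Loops can be perturbed off $\rho$, so the image of $H$ in $\pmcg(S\cup\{\rho\})$ satisfies the same hypotheses and is therefore everything. Also $H$ contains the kernel $\Push(\rho)$.
\end{proof}

\subsection{Hierarchical graphs of multicurves}

Let $\G(S)$ be a non-empty graph whose vertices are multicurves on $S$. A \emph{witness} is a connected subsurface, other than a pair of pants, that intersects every vertex.

\begin{definition}
The graph $\G(S)$ is \emph{hierarchical} if it is connected, $\mcg(S)$ acts on it by automorphisms through its action on multicurves, adjacent vertices have uniformly bounded intersection number, and no witness is an annulus.
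\end{definition}

From now on $\G(S)$ is hierarchical, with metric $d$. The set of witnesses is $\mcg(S)$-invariant, and a connected subsurface containing a witness is a witness. There are finitely many $\pmcg(S)$-orbits of multicurves, so $\pmcg(S)$ acts coboundedly on $\G(S)$.

\begin{theorem}[{Vokes \cite[Theorem 1.1, Corollaries 1.2 and 1.5]{Vok}}]\label{thm:vokes}
The graph $\G(S)$ is a hierarchically hyperbolic space. Its domains are the disjoint unions of witnesses, nesting is inclusion, orthogonality is disjointness, and the projections are the subsurface projections. Moreover:
\begin{enumerate}
\item There is $\lambda$ with $d_V(y,z)\le\lambda d(y,z)+\lambda$ for all witnesses $V$ and vertices $y,z$.
\item (Distance formula.) For every sufficiently large threshold $\sigma$, the distance $d(y,z)$ agrees, up to uniform additive and multiplicative error, with the sum of $d_V(y,z)$ over the witnesses $V$ for which $d_V(y,z)\ge\sigma$.
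\item If no two witnesses are disjoint, then $\G(S)$ is hyperbolic.
\end{enumerate}
\end{theorem}

By (1), pseudo-Anosov maps of $S$ have quasi-geodesic orbits in $\G(S)$.

In Section~\ref{sec:relhyp} only, we also use Vokes' model graphs \cite[Section 3.1, Proposition 4.1]{Vok}. For a witness $V$, the vertices of $\K(V)$ are the multicurves of $V$ that intersect every witness contained in $V$. An edge adds a curve, removes a curve, or flips a curve to an adjacent one in the complement of the others. This is a hierarchical graph on $V$, where, as in \cite{Vok}, mapping classes of $V$ fix $\partial V$. Its witnesses are the witnesses of $\G(S)$ contained in $V$. The inclusion $\G(S)\to\K(S)$ is a quasi-isometry.

\subsection{Thick metric spaces and the graph of witnesses}

Subsets carry the restricted metric, and $N_C$ denotes the $C$-neighborhood.

\begin{definition}[\cite{BDM}, in the form used in \cite{RV}]
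A metric space $X$ is \emph{thick of order $0$} if some asymptotic cone of $X$ has no cut point, and every point is uniformly close to a bi-infinite quasi-geodesic with uniform constants.

It is \emph{thick of order at most $n+1$} if there are a constant $C$ and a collection of subsets, uniformly thick of order at most $n$, such that:
\begin{itemize}
\item the $C$-neighborhoods of the subsets cover $X$;
\item any two of the subsets are joined by a finite sequence of them in which consecutive terms have $C$-neighborhoods with unbounded intersection.
\end{itemize}
It is \emph{thick of order $1$} if it is thick of order at most $1$ but not of order $0$.
\end{definition}

A thick space is not hyperbolic relative to any collection of subsets none of which is coarsely dense \cite[Corollary 7.9]{BDM}.

Call two subsets $P,Q$ \emph{linked} if $P\cap N_C(Q)$ is unbounded for some $C$. This relation is symmetric. Call a collection of subsets \emph{chained} if any two members are joined by a finite sequence of members in which consecutive terms are linked. No uniformity is required, because a group action will supply it.

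\begin{lemma}\label{lem:chain}
Let a finitely generated group $H$ act isometrically on a metric space $X$. Suppose it preserves a non-empty chained collection of subsets, each thick of order at most $n$. Then $X$ has a non-empty $H$-invariant subset that is thick of order at most $n+1$. If the action is cobounded, then $X$ is thick of order at most $n+1$.
\end{lemma}

\begin{proof}
Fix a member $P$ and a finite generating set containing the identity. For each generator $a$, choose a chain from $P$ to $aP$. These chains involve finitely many sets $P_1,\dots,P_k$, so one constant $C$ serves for all their links. For $h\in H$, the translated chains join $hP$ to $haP$ with the same constant. Hence all the translates of $P$ are joined by chains with constant $C$, and every $hP_i$ lies on such a chain. The sets $hP_i$ fall into finitely many isometry classes, so they are uniformly thick. Their union is the required subset. If the action is cobounded, they coarsely cover $X$.
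\end{proof}

\begin{definition}
The graph $\D$ has a vertex for each witness and an edge for each pair of disjoint witnesses. For a witness $Z$, let $L(Z)\le\mcg(S)$ be the stabilizer of the component of $\D$ containing $Z$.

Let $\{U,V\}$ be an edge of $\D$. A \emph{flat} over this edge is an orbit $\langle\phi,\psi\rangle y$, where $y$ is a vertex of $\G(S)$, and $\phi$ and $\psi$ are supported on $U$ and $V$ respectively and are pseudo-Anosov there.
\end{definition}

Note that a mapping class belongs to $L(Z)$ as soon as it sends one vertex of the component of $Z$ into that component.

\begin{lemma}\label{lem:flats}
Every flat is quasi-isometric to $\mathbb Z^2$, and so is thick of order~$0$. The flats over the edges of one component of $\D$ form a chained collection.
\end{lemma}

\begin{proof}
The maps $\phi$ and $\psi$ commute, and $d(y,\phi^i\psi^jy)$ is at most a constant times $|i|+|j|$. On the other hand, $\pi_U(\phi^i\psi^jy)=\phi^i\pi_U(y)$ and $\pi_V(\phi^i\psi^jy)=\psi^j\pi_V(y)$. These move at linear speed in $|i|$ and $|j|$, so Theorem~\ref{thm:vokes}(1) gives the matching lower bound.

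Two flats with a common generator $\phi$ are linked, since the orbits of $\langle\phi\rangle$ are unbounded and at finite Hausdorff distance from each other. Given flats $\langle\phi,\psi\rangle y$ and $\langle\phi',\psi'\rangle y'$ over one component, join the supports of $\psi$ and $\phi'$ by a path of positive length in $\D$. Choose a partial pseudo-Anosov map on each interior vertex. In the resulting sequence $\phi,\psi,\dots,\phi',\psi'$, consecutive pairs define a chain of flats.
\end{proof}

\begin{proposition}\label{prop:order1}
Let $Z$ be a witness that is disjoint from another witness. If $L(Z)$ contains $\pmcg(S)$, then $\G(S)$ is thick of order $1$.
\end{proposition}

\begin{proof}
The group $\pmcg(S)$ preserves the collection of flats over the component of $Z$. Lemmas~\ref{lem:chain} and~\ref{lem:flats} give order at most~1, and the next lemma excludes order~0.
\end{proof}

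\begin{lemma}\label{lem:cut}
If $S$ has complexity at least $2$, then every asymptotic cone of $\G(S)$ has a cut point.
\end{lemma}

\begin{proof}
Fix a vertex $x$ and a pseudo-Anosov map $\phi$ of $S$, and put $x_n=\phi^nx$. For a multicurve $y$, let $t(y)$ be an integer $n$ minimizing $d_S(y,x_n)$. This is nearest point projection to a quasi-geodesic in the hyperbolic graph $\C(S)$, so $t$ is coarsely Lipschitz and $|t(x_n)-n|$ is bounded. We claim there are constants $D,K$ such that all vertices $y,z$ satisfy
\begin{equation}\label{eq:contract}
|t(y)-t(z)|\ge D\quad\Longrightarrow\quad d(y,x_{t(y)})\le K\,d(y,z)+K .
\end{equation}

Say $t(z)\ge t(y)+D$, and put $u=x_{t(y)}$ and $v=x_{t(y)+D}$. If $D$ is large, hyperbolicity gives two facts about geodesics in $\C(S)$. First, $[y,z]$ passes uniformly close to $u$, so $d_S(y,u)-d_S(y,z)$ is bounded above. Second, $[y,u]$ and $[v,z]$ are more than~2 apart, since up to bounded error $t$ equals $t(y)$ on the former and is at least $t(y)+D$ on the latter.

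Let $V\ne S$ be a witness. Any two curves missing $V$ are within distance~2, so the bounded geodesic image theorem applies to $[y,u]$ or to $[v,z]$. Thus $d_V(y,u)\le M+6$ or $d_V(v,z)\le M+6$. Also $d_V(u,v)\le\lambda d(x_0,x_D)+\lambda$. Hence there is a constant $M'$ with
\[d_V(y,u)\le d_V(y,z)+M'\]
for every witness $V$, including $S$. Apply the distance formula to $(y,z)$ with a large threshold $\sigma\ge M'$, and to $(y,u)$ with threshold $\sigma+M'$. Each term of the second sum is at most twice the corresponding term of the first, which proves \eqref{eq:contract}.

Now take an asymptotic cone. By coboundedness we may base it at $x$. The orbit $(x_n)$ gives a bi-Lipschitz line $\ell$ in the cone, and $t$ gives a Lipschitz function $\tau$ with $\tau(\ell(r))=r$. By \eqref{eq:contract}, $\tau$ is locally constant off $\ell$. So $\{\tau>0\}$ is both open and closed in the complement of $\ell(0)$. It contains $\ell(1)$ but not $\ell(-1)$, and thus $\ell(0)$ is a cut point.
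\end{proof}

\subsection{Statement of main theorem}

We prove the classification in the following detailed form. Item (3) is worded as in \cite[Theorems 4.1 and 4.3]{RV}.

\begin{theorem}[{\cite[Theorem 2.25]{RV}}]\label{thm:main}
Let $\G(S)$ be a hierarchical graph of multicurves.
\begin{enumerate}
\item It is hyperbolic if and only if no two witnesses are disjoint.
\item It is hyperbolic relative to thick of order $0$ subsets if and only if disjoint witnesses exist and $Z=W^c$ for all disjoint, co-connected witnesses $Z,W$.
\item It is thick of order $1$ if it has disjoint, co-connected witnesses $Z,W$ such that either
\begin{enumerate}
\item some component of $S\setminus(Z\cup W)$ is not a punctured annulus, or
\item $Z$ is a punctured disk and $S\setminus(Z\cup W)$ is a punctured annulus.
\end{enumerate}
\item It is thick of order at most $2$ if it has disjoint, co-connected witnesses $Z,W$ such that $S\setminus(Z\cup W)$ is a non-empty union of punctured annuli.
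\end{enumerate}
\end{theorem}

Item (1) follows from Theorem~\ref{thm:vokes}(3) and the flats of Lemma~\ref{lem:flats}. Item (3) is Theorems~\ref{thm:pants} and~\ref{thm:disk}, item (4) is Theorem~\ref{thm:order2}, and sufficiency in item (2) is Theorem~\ref{thm:relhyp}.

In item (2), the collection of peripheral subsets is understood to be non-empty, with no member coarsely dense. For necessity, note that a hyperbolic space has no thick of order~0 subset: a cone of such a subset would lie in an $\mathbb R$-tree and contain a line, so it would have a cut point. Thus disjoint witnesses exist. A disjoint, co-connected pair with $Z\ne W^c$ would fall under (3) or (4), making $\G(S)$ thick and so not relatively hyperbolic.

The same observation shows that the four items cover every hierarchical graph. With the description of the peripheral subsets in Theorem~\ref{thm:relhyp}, this gives Theorem~\ref{thm:intro}.

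\section{The relatively hyperbolic case}\label{sec:relhyp}

\begin{theorem}\label{thm:relhyp}
Suppose that disjoint witnesses exist, and that $Z=W^c$ for all disjoint, co-connected witnesses $Z,W$. Then $\G(S)$ is hyperbolic relative to thick of order~$0$ subsets. Each of these is quasi-isometric to $\K(Z)\times\K(Z^c)$, where $Z$ and $Z^c$ are witnesses.
\end{theorem}

We use the following criterion of Russell.

\begin{theorem}[{\cite[Theorem 4.3]{Rus}}]\label{thm:russell}
Let $X$ be a hierarchically hyperbolic space whose associated hyperbolic spaces are each either unbounded or uniformly bounded. Let $\I$ be a set of non-maximal domains. Suppose that any two orthogonal domains are nested in a common element of $\I$, and that no domain is nested in two distinct elements of $\I$. Then $X$ is hyperbolic relative to the standard product regions $\mathbf P_I$ for $I\in\I$.
\end{theorem}

The hypothesis on $X$ holds here, as the curve graph of a witness is unbounded and that of a disconnected domain has diameter at most~2.

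\begin{proof}[Proof of Theorem~\ref{thm:relhyp}]
We may replace $\G(S)$ by $\K(S)$. Let $\I$ be the set of domains $Z\sqcup Z^c$ with $Z$ and $Z^c$ both witnesses. If $V$ is a witness and a component $U$ of $V^c$ contains a witness, then $U^c$ is connected and contains $V$, so $U\sqcup U^c\in\I$.

Given two disjoint domains, let $V$ be a component of the first, and let $U$ be a component of $V^c$ containing a component of the second. Neither domain crosses $\partial U\subseteq\partial V$, so both are nested in $U\sqcup U^c$. In particular, $\I$ is non-empty.

Next suppose that a witness $V$ is nested in both $Z_1\sqcup Z_1^c$ and $Z_2\sqcup Z_2^c$, labeled so that $V\subseteq Z_i$. Let $U_i$ be the component of $V^c$ containing $Z_i^c$. Then $U_i^c$ and $Z_i^c$ are disjoint, co-connected witnesses, so $U_i=Z_i^c$. If $U_1\ne U_2$, these would be disjoint, co-connected witnesses that both miss $V$, contrary to the hypothesis. Hence $Z_1=Z_2$, and Theorem~\ref{thm:russell} applies.

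It remains to describe $\mathbf P_I$ for $I=Z\sqcup Z^c$; compare \cite[Corollary 4.11]{RVsep}. By definition, it consists of the vertices $y$ for which $d_V(y,\partial Z)$ is at most a fixed large constant for every witness $V$ that $\partial Z$ intersects. All other witnesses lie in $Z$ or $Z^c$. So the distance formula shows that
\[\K(Z)\times\K(Z^c)\to\mathbf P_I,\qquad (y_1,y_2)\mapsto y_1\cup\partial Z\cup y_2\]
is a quasi-isometric embedding. Let $y\in\mathbf P_I$. Its projections to the witnesses in $Z$ form a consistent tuple. By the realization theorem \cite[Theorem 3.1]{BHS}, they agree up to bounded error with the projections of some $y_1\in\K(Z)$. Choose $y_2\in\K(Z^c)$ in the same way. By the distance formula, $y_1\cup\partial Z\cup y_2$ is uniformly close to $y$, so the map is a quasi-isometry.

Each factor has a cobounded action and a bi-infinite quasi-geodesic, so the product is thick of order~0.
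\end{proof}

\section{The thick of order 1 case}

By Proposition~\ref{prop:order1}, it suffices in each of the two cases to show that $L(Z)$ contains $\pmcg(S)$.

\subsection{Witnesses not separated by punctured annuli}\label{sec:pants}

\begin{theorem}\label{thm:pants}
Let $Z,W$ be disjoint, co-connected witnesses. If some component of $S\setminus(Z\cup W)$ is not a punctured annulus, then $\G(S)$ is thick of order~$1$.
\end{theorem}

We use a generating set defined directly in terms of $\partial Z$. The inductive step below is the usual one from the proof that Dehn twists generate \cite[Section 4.3]{FM}.

\begin{lemma}\label{lem:good}
Let $m$ be a union of at least two disjoint circles that cuts $S$ into two connected pieces, with each circle bordering both. Call a simple closed curve \emph{good} if it misses $m$, or crosses $m$ at exactly two points and these lie on different circles. Then the twists about good curves generate $\pmcg(S)$.
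\end{lemma}

\begin{proof}
Let $H$ be the group they generate. The genus $g$ is the sum of the genera of the two pieces plus $|m|-1$. We induct on $g\ge1$.

If $g=1$, then $S$ is $(\mathbb R/\mathbb Z)^2$ with punctures, and $m$ is two vertical circles. Arrange that no two punctures share a coordinate. Vertical circles and graphs of maps $\mathbb R/\mathbb Z\to\mathbb R/\mathbb Z$ are good, so $H$ surjects onto $\mcg(\bar S)$. For a puncture $\rho$, the group $\pi_1(S\cup\{\rho\},\rho)$ is generated by the vertical loop, the horizontal loop, and the graphs obtained from the horizontal loop by a thin upward detour around one other puncture. The push along each of these is $T_aT_b^{-1}$ with $a$ and $b$ good. So $H$ contains $\Push(\rho)$, and Lemma~\ref{lem:birman} applies.

Let $g\ge2$. If one of the pieces has positive genus, choose curves $c,c'$ in it that cross once. Otherwise $m$ has at least three circles; let $c$ be one of them and let $c'$ be a good curve crossing it. In both cases $T_c,T_{c'}\in H$. The circles of $m$ other than $c$ cut the genus $g-1$ surface $S-c$ as in the statement, and good curves of $S-c$ are good in $S$. The kernel of cutting along $c$ is $\langle T_c\rangle$ \cite[Proposition 3.20]{FM}. So, by induction, $H$ contains every pure mapping class that preserves $c$ and each of its sides. The group $\langle T_c,T_{c'}\rangle$ contains an element exchanging the sides of $c$, and an element taking $c$ to $c'$. Hence $H$ contains the stabilizer of $c$ in $\pmcg(S)$, and $c'\in Hc$.

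Join two non-separating curves by an edge when they cross once. The resulting graph is connected for $g\ge2$ \cite[Lemma 4.5]{FM}, and the stabilizer of $c$ is transitive on the neighbors of $c$. So the orbit $Hc$ contains the neighbors of each of its vertices, and is the whole graph. As $H$ contains the stabilizer of $c$, we get $H=\pmcg(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pants}]
Let $Y$ be such a component. It borders both $Z$ and $W$, since they are co-connected. If $Y$ has only two boundary circles, it has positive genus. In that case, add to $Z$ an adjacent pair of pants in $Y$ whose removal leaves $Y$ connected; the enlarged $Z$ is still a co-connected witness. So, exchanging $Z$ and $W$ if necessary, we may assume that $Y$ borders $Z$ along at least two circles. An arc $\alpha\subset Y$ between two of them misses $W$.

Apply Lemma~\ref{lem:good} to $m=\partial Z$, and let $a$ be a good curve. If $a$ misses $m$, then $T_a$ fixes $Z$. Otherwise $a\cap Z^c$ is a single arc joining different circles of $m$. By the classification of surfaces, some homeomorphism of $Z^c$ takes $\alpha$ to this arc. It extends to a homeomorphism $f$ of $S$, because every permutation of the boundary circles of the connected surface $Z$ is realized by a homeomorphism. The witness $f(W)$ is disjoint from both $Z$ and $a$, so it is a neighbor of $Z$ in $\D$ that is fixed by $T_a$. In either case $T_a\in L(Z)$. Hence $\pmcg(S)\le L(Z)$.
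\end{proof}

\subsection{Witnesses separated by a punctured annulus}

\begin{theorem}\label{thm:disk}
Let $Z,W$ be disjoint, co-connected witnesses. If $Z$ is a punctured disk and $S\setminus(Z\cup W)$ is a punctured annulus, then $\G(S)$ is thick of order~$1$.
\end{theorem}

This theorem and the order~2 case both rest on the next lemma.

\begin{lemma}\label{lem:push}
Let $Z,W$ be disjoint, co-connected witnesses, and let $\rho$ be a puncture that lies in neither. Then $\Push(\rho)\le L(Z)$.
\end{lemma}

\begin{proof}
Represent $Z$ and $W$ by disjoint closed subsets of $\Sigma=S\cup\{\rho\}$. Their complements are connected open sets covering $\Sigma$. So any smooth loop $\gamma$ based at $\rho$ is a concatenation of paths $\gamma_1,\dots,\gamma_k$, each of which avoids $Z$ or avoids $W$. After merging consecutive paths that avoid the same witness, we may assume that the terminal point $q_i$ of each $\gamma_i$ avoids both.

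Let $h_i$ be the homeomorphism of $\Sigma$ obtained by dragging a point along $\gamma_i$, through an isotopy supported near $\gamma_i$. Then $h_i$ is the identity on $Z$ or on $W$. Put $f_0=\mathrm{id}$ and $f_i=h_i\circ f_{i-1}$. Thus $f_i(\rho)=q_i$, and $f_k$ is the push along $\gamma$. The sets
\[Z_i=f_i^{-1}(Z),\qquad W_i=f_i^{-1}(W)\]
are disjoint and miss $\rho$, so they are disjoint subsurfaces of $S$.

They are also witnesses. Indeed, since $\Sigma-Z$ is connected, there is a homeomorphism $e$ of $\Sigma$ that is the identity on $Z$ and takes $\rho$ to $q_i$. Then $f_i^{-1}e$ fixes $\rho$, so it defines a mapping class of $S$, and it takes $Z$ to $Z_i$. The same argument applies to $W_i$.

For each $i$ we have $Z_i=Z_{i-1}$ or $W_i=W_{i-1}$. So the edges $\{Z_i,W_i\}$ all lie in one component of $\D$. This component contains $Z$ and $f_k^{-1}(Z)$, and hence $f_k\in L(Z)$.
\end{proof}

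\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Let $\rho$ be a puncture of the annulus, so that $\Push(\rho)\le L(Z)$ by Lemma~\ref{lem:push}. Any other puncture $\rho'$ lies together with $\rho$ in one of the connected surfaces $Z^c$ and $W^c$. A half twist in that surface exchanging $\rho$ and $\rho'$ fixes $Z$ or $W$, so it belongs to $L(Z)$. It conjugates $\Push(\rho)$ to $\Push(\rho')$. Thus $L(Z)$ contains the point-pushing subgroup of every puncture.

In $\bar S$, the witness $Z$ becomes a disk. Any homeomorphism of $\bar S$ can be isotoped to be the identity on this disk, and then, by an isotopy supported off the disk, to fix the remaining punctures. So $L(Z)\cap\pmcg(S)$ surjects onto $\mcg(\bar S)$. Lemma~\ref{lem:birman} now gives $\pmcg(S)\le L(Z)$.
\end{proof}

\section{The thick of order 2 case}

\begin{theorem}\label{thm:order2}
Let $Z,W$ be disjoint, co-connected witnesses. If some puncture lies in neither, then $\G(S)$ is thick of order at most $2$. In particular, this holds when $S\setminus(Z\cup W)$ is a non-empty union of punctured annuli.
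\end{theorem}

\begin{proof}
Let $\rho$ be such a puncture and let $H=\Push(\rho)$. By Lemma~\ref{lem:push}, $H$ preserves the collection of flats over the component of $Z$ in $\D$. Lemmas~\ref{lem:chain} and~\ref{lem:flats} give a non-empty $H$-invariant subset $Y\subseteq\G(S)$ that is thick of order at most~1.

Pick a vertex $y\in Y$. The surface $S\cup\{\rho\}$ contains $Z$, so it has positive complexity. Hence $H$ contains a pseudo-Anosov map, and $Hy$ is unbounded. Since $H$ is normal in $\pmcg(S)$, for every $f\in\pmcg(S)$ we have
\[fY\supseteq fHy=Hfy.\]
The orbit $Hfy$ is within Hausdorff distance $d(y,fy)$ of $Hy\subseteq Y$, so $fY$ is linked to $Y$. The translates of $Y$ therefore form a chained, $\pmcg(S)$-invariant collection. A second application of Lemma~\ref{lem:chain}, now to the cobounded action of $\pmcg(S)$, completes the proof.
\end{proof}

\section{Examples of the classification}

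The pants graph, whose witnesses are all the connected subsurfaces of positive complexity, illustrates each argument. We write $S_{g,p}$ for the surface of genus $g$ with $p$ punctures.
\begin{itemize}
\item On $S_{2,0}$, disjoint witnesses are complementary one-holed tori. Theorem~\ref{thm:relhyp} gives relative hyperbolicity.
\item On $S_{3,0}$, two disjoint one-holed tori are separated by a two-holed torus. Theorem~\ref{thm:pants} gives order~1.
\item On $S_{0,7}$, two disjoint thrice-punctured disks are separated by a once-punctured annulus. Theorem~\ref{thm:disk} gives order~1.
\item On $S_{2,1}$, two disjoint one-holed tori are separated by a once-punctured annulus. Theorem~\ref{thm:order2} gives order at most~2, as first shown in \cite{BM}.
\end{itemize}

\end{document}
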